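\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[hidelinks]{hyperref}
\newcounter{theo}
\newtheorem{thr}{Theorem}
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{prp}[theo]{Proposition}
\newtheorem{crl}[theo]{Corollary}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rmrk}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\M}{\mathscr M_{\sigma^2}}
\newcommand{\Ob}{\mathcal O}
\newcommand{\Hs}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\bj}{\mathbf j}
\renewcommand{\d}{\mathop{}\!\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}

\title{Correlation Functions of the Schwarzian Field Theory\\ with Crossing Wilson Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the cross-ratio correlation functions of the probabilistic Schwarzian Field Theory for every configuration of Wilson lines and all complex weights with positive real part. Each crossing contributes a $6j$-symbol, as predicted in the physics literature, and the resulting integral converges absolutely. The formula was previously proved for non-intersecting lines with integer weights. We also obtain its continuation to complex times and its analogue on the real line.
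\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

The Schwarzian Field Theory governs the boundary of Jackiw--Teitelboim gravity and the low energy behaviour of the Sachdev--Ye--Kitaev model. Bauerschmidt, Losev and Wildemann \cite{BLW} realised it as a finite Borel measure $\M$ on $\mathrm{Diff}^1(\T)/\mathrm{PSL}(2,\R)$, where $\T=\R/\mathbb Z$ and $\sigma>0$. Its basic observables are the cross-ratios
\[
\Ob(s,t)=\frac{\pi\sqrt{\phi'(s)\phi'(t)}}{\sin\big(\pi[\phi(t)-\phi(s)]\big)},\qquad s\ne t,
\]
where $\phi(t)-\phi(s)$ is taken in $(0,1)$. One pictures $\Ob(s,t)$ as a line from $s$ to $t$ in the disk, called a Wilson line.

Losev \cite[Theorem 1]{L1} computed $\int\prod_j\Ob(s_j,t_j)^{l_j}\d\M$ when the lines do not intersect and the weights $l_j$ are positive integers. He asked for the general correlation functions, recalling the prediction of \cite{MTV,BMV,IPVW} that every crossing should contribute a $6j$-symbol. Crossings matter in physics because they give rise to the out-of-time-order correlators.

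In this paper we prove the prediction for any number of lines and crossings and for all weights with $\Re l_j>0$. There are two main steps. The first is to show that the exchange of two lines is a unitary operator whose kernel is the $6j$-symbol. We do so by computing one crossed correlation function with the circle cut at two different points. The second is to prove convergence. Crossing lines can enclose faces which do not touch the circle, and such a face carries an exponentially growing measure with no Gaussian damping. We control these faces by a sharp exponential estimate for the $6j$-symbol and an identity of Gauss--Bonnet type.

\subsection{Diagrammatic representation}

Consider $N$ observables $\Ob(s_j,t_j)$. Their endpoints are allowed to coincide. Cut the circle at a point which is not an endpoint, so that $0<s_j<t_j<1$, and represent the disk by the half-strip above $(0,1)$. Lines $i$ and $j$ are \emph{interlaced} if $s_i<s_j<t_i<t_j$ or $s_j<s_i<t_j<t_i$.

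\begin{defn}
In a \emph{diagram}, line $j$ is the graph of a continuous function on $[s_j,t_j]$ which is zero at the endpoints and positive in between. Above the axis, interlaced lines meet exactly once, other pairs do not meet, and no three lines have a common point.
\end{defn}

Diagrams always exist: take the graphs of $c_j\sqrt{(r-s_j)(t_j-r)}$ with generic $c_j$ close to $1$. Straight chords of the disk, no three of them meeting at an interior point, also give a diagram after projection from the cut point.

The \emph{crossings} $v$ divide the lines into \emph{edges} $e$, and the lines divide the open half-strip into \emph{faces} $F$. The unbounded face is denoted by $F_0$. To each face we attach a variable $k_F\ge0$ and the length $\tau_F\ge 0$ of the part of $(0,1)$ that borders it. An edge $e$ has the weight $l(e)$ of its line, and $w_1(e),w_2(e)$ denote the variables on its two sides. See Figure \ref{fig}.

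\begin{figure}[ht]\centering
\begin{tikzpicture}
\draw (0,0)--(6.5,0);
\draw (3.5,0) arc (0:180:1.5); \draw (5,0) arc (0:180:1.75); \draw (6,0) arc (0:180:1.6);
\node at (3.15,1.4) {$F$}; \node at (0.6,1.7) {$F_0$};
\draw (8,1.8) node[left] {$l$}--(9.8,0); \draw (8,0) node[left] {$l'$}--(9.8,1.8);
\node at (8.9,1.5) {$k_0$}; \node at (8.25,0.9) {$k_1$};
\node at (8.9,0.3) {$k_2$}; \node at (9.55,0.9) {$k_3$};
\end{tikzpicture}
\caption{Left: a diagram with a face $F$ for which $\tau_F=0$. Right: a crossing.}\label{fig}
\end{figure}

A Gamma function containing $\pm$ stands for the product over all choices of signs. We set
\[
\beta=\frac{\sigma^2}{2},\qquad \d\rho(k)=2k\sinh(2\pi k)\d k,\qquad \Gamma_l(k,w)=\Gamma\big(\tfrac l2\pm ik\pm iw\big).
\]
For real $x,\lambda$ and $\theta=(c+d-a-b)/2$, the \emph{Wilson function} is
\begin{multline}\label{eqW}
W(x,\lambda;a,b,c,d)=\frac{1}{\Gamma(a\pm ix)\Gamma(b\pm ix)\Gamma(a+\theta\pm i\lambda)\Gamma(b+\theta\pm i\lambda)}\\
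\times\frac1{2\pi i}\int\frac{\Gamma(a-z)\Gamma(b-z)\Gamma(z\pm ix)\Gamma(z+\theta\pm i\lambda)}{\Gamma(c+z)\Gamma(d+z)}\d z .
\end{multline}
The integral is over a vertical line with $\max(0,-\Re\theta)<\Re z<\min(\Re a,\Re b)$. This is the function of Groenevelt \cite{G1}, and it is symmetric in $a,b,c,d$ (see Appendix \ref{app}).

\begin{defn}
Let $k_0,k_1,k_2,k_3$ be the variables around a crossing $v$ in cyclic order. Let $l$ be the weight of the line between $k_0$ and $k_1$, and $l'$ the weight of the other line. We put
\[
\W_v=\W_{l,l'}(k_0,k_1,k_2,k_3)=W\big(k_0,k_2;\tfrac l2+ik_1,\tfrac l2-ik_1,\tfrac{l'}2+ik_3,\tfrac{l'}2-ik_3\big).
\]
\end{defn}

The value depends neither on the starting face nor on the orientation (Remark \ref{rmSym}). The \emph{amplitude} of the diagram is
\[
\A(k)=\prod_e\Gamma_{l(e)}\big(w_1(e),w_2(e)\big)\prod_v\frac{\W_v}{2\pi^2}.
\]

\begin{thr}\label{thrMain}
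Let $\sigma>0$, let $\{\Ob(s_j,t_j)\}_{j=1}^N$ be arbitrary observables, and let $l_j\in\mathbb C$ satisfy $\Re l_j>0$. For any diagram of these observables,
\begin{equation}\label{eqMain}
\int\prod_{j=1}^N\Ob(s_j,t_j)^{l_j}\d\M
=\prod_{j=1}^N\frac{\beta^{l_j}}{2\pi^2\Gamma(l_j)}\int\A(k)\prod_F e^{-\beta\tau_Fk_F^2}\d\rho(k_F).
\end{equation}
Here every $k_F$ ranges over $[0,\infty)$, and both sides converge absolutely.
\end{thr}

\begin{rmrk}
For positive weights we can split each $\Gamma_{l(e)}$ into two square roots, one for each end of $e$. A crossing then carries the $6j$-symbol
\begin{equation}\label{eq6j}
\mathsf R_{l,l'}=\frac{\W_{l,l'}(k_0,k_1,k_2,k_3)}{2\pi^2}\sqrt{\Gamma_l(k_0,k_1)\Gamma_{l'}(k_1,k_2)\Gamma_l(k_2,k_3)\Gamma_{l'}(k_3,k_0)},
\end{equation}
and \eqref{eqMain} becomes, up to normalisation, the rule predicted in \cite{MTV,BMV,IPVW}. The theorem shows in particular that the right-hand side does not change when a line is moved over a crossing.
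\end{rmrk}

\begin{rmrk}
The half-plane $\Re l_j>0$ cannot be replaced by a larger one. For $N=1$ and $-1<l_1<0$, the left-hand side of \eqref{eqMain} is positive, while the right-hand side is negative because $\Gamma(l_1)<0$.
\end{rmrk}

\subsection{Complex times, the real line, and other weights}

Out-of-time-order correlators are defined by analytic continuation in the positions of the endpoints. The continuation exists and is given by the same integral.

\begin{crl}\label{crlTime}
Fix the cyclic arrangement of the endpoints and weights with $\Re l_j>0$. Let $a_1,\dots,a_n$ be the lengths of the arcs between consecutive distinct endpoints, multiplied by $\beta$. Then $\int\prod_j(\Ob(s_j,t_j)/\beta)^{l_j}\d\M$ is a function of $(a_1,\dots,a_n)$, which \eqref{eqMain} extends holomorphically to the region $\Re a_1,\dots,\Re a_n>0$.
\end{crl}

The Schwarzian measure on the real line \cite{L2} is the law of $f(t)=\int_0^te^{\xi}$, where $\xi$ is a two-sided Brownian motion with variance $\varkappa^2$. Its observables are $\Ob_0(s,t)=\sqrt{f'(s)f'(t)}/(f(t)-f(s))$ for $s<t$. The next result was obtained in \cite{L2} for non-interlaced lines and integer weights.

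\begin{crl}\label{crlLine}
For any diagram over $\R$ and $\Re l_j>0$,
\[
\E\prod_{j}\Ob_0(s_j,t_j)^{l_j}=\prod_j\frac{(\varkappa^2/2)^{l_j}}{2\pi^2\Gamma(l_j)}\int\A(k)\big|_{k_{F_0}=0}\prod_{F\ne F_0}e^{-\varkappa^2\tau_Fk_F^2/2}\d\rho(k_F).
\]
\end{crl}

When some $\Re l_j\le0$, we do not obtain a formula in terms of $6j$-symbols. We show instead that \eqref{eqMain} continues to an entire function of the weights, and we give an integral for it. Put
\[
\psi_k(y)=\frac2\pi K_{2ik}(2y),\qquad \Psi_a(y)=\int_0^\infty e^{-ak^2}\psi_k(y)\d\rho(k),
\]
where $K$ is the modified Bessel function.

\begin{prp}\label{prpAll}
Let $0=r_0<r_1<\dots<r_{n+1}=1$ and $a_m=\beta(r_{m+1}-r_m)$. For positive $y_1,\dots,y_n,x_1,\dots,x_{n-1}$ and $1\le i<j\le n$, put $X_{0i}=y_i$ and $X_{ij}=y_iy_j\big/\sum_{m=i}^{j-1}(y_my_{m+1}/x_m)$. Then for all $l_{ij}\in\mathbb C$,
\begin{multline*}
\int\prod_{0\le i<j\le n}\Big(\frac{\Ob(r_i,r_j)}\beta\Big)^{l_{ij}}\d\M
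=\int\prod_{i<j}X_{ij}^{l_{ij}}\;\Psi_{a_0}(y_1)\Psi_{a_n}(y_n)\\
\times\prod_{m=1}^{n-1}\frac{\Psi_{a_m}(x_m)}{\pi}\exp\Big(-\frac{y_my_{m+1}}{x_m}-\frac{x_my_m}{y_{m+1}}-\frac{x_my_{m+1}}{y_m}\Big)\frac{\d x_m}{x_m}\prod_{m=1}^n\frac{\d y_m}{y_m}.
\end{multline*}
Both sides converge absolutely and are entire in the weights.
\end{prp}

\subsection{Related literature}

The rule for one crossing was found by Mertens, Turiaci and Verlinde \cite{MTV} as a limit of Liouville conformal field theory. Other physical derivations, and the rule for general diagrams, appear in \cite{BMV,IPVW,Suh}. Belokurov and Shavgulidze \cite{BS} studied correlators by means of Wiener integrals. For the measure $\M$ and its analogue on the line, the closest results are those of Losev \cite{L1,L2}, which exclude crossings. We know of no earlier proof of \eqref{eqMain} with a crossing.

Several ingredients of our proof come from earlier work. Writing a cross-ratio as a temporary change of the potential in Liouville quantum mechanics is an idea of Bagrets, Altland and Kamenev \cite{BAK}. Proposition \ref{prpMarkov} is a version for the circle of a theorem of Matsumoto and Yor \cite{MY}. Lemma \ref{lmJacobi} is a form of the classical Jacobi function transform, whose relation to beta integrals is developed by Neretin \cite{N}. Groenevelt \cite{G1,G2} related Wilson functions to Jacobi functions and identified them as Racah coefficients. The use of angles to make integrals of $6j$-symbols converge is familiar from state integrals \cite{AK}.

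Proposition \ref{prpAll} follows quickly from Proposition \ref{prpMarkov} and Yor's formula for exponential Brownian functionals. Integrals of this shape were derived in physics by Yang \cite{Y}, and Goncharov and Sun \cite{GS} glue related measures on decorated surfaces.

\subsection{Organisation of the paper}

Section \ref{secMarkov} describes $\M$ as a Markov process and writes correlation functions as products of operators. Section \ref{secSpec} diagonalises these operators. Section \ref{secMain} computes the effect of a crossing and estimates the amplitude. The results above are proved in Section \ref{secProofs}. Appendix \ref{app} treats the Wilson function.

\subsection{Preliminaries and notations}

For $l>0$ we write $\Delta=l/2$ (and $\Delta'=l'/2$), and
\[
G_l(k,w)=\frac{\Gamma_l(k,w)}{2\pi^2\Gamma(l)},\qquad\gamma_l=\sqrt{G_l},\qquad\nu_l(\d p)=\frac{p^{l-1}}{\Gamma(l)}\d p\quad(p>0).
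\]
The function $\gamma_l$ is positive, continuous and bounded. We use the following classical facts; see \cite{Yak,MY} for the first three and \cite[\S\S2.4, 3.6]{AAR} for the last.

\begin{enumerate}
\item For real $k$ we have $|\psi_k|\le\psi_0$, and $\psi_k(y)/\psi_0(y)\to1$ as $y\to\infty$. The function $\psi_0$ is $O(\log(1/y))$ at $0$ and $O(e^{-2y})$ at infinity. For $\Re u>0$,
\begin{equation}\label{eqMellin}
\int_0^\infty y^{2u}\psi_k(y)\frac{\d y}y=\frac{\Gamma(u\pm ik)}{2\pi}.
\end{equation}

\item For $\mu>0$, the Kontorovich--Lebedev transform $\mathcal K_\mu f(k)=\int f(y)\psi_k(\sqrt\mu\,y)\d y/y$ extends to a unitary map $L^2(\d y/y)\to L^2(\rho)$.

\item Let $B$ be a Brownian motion with $B_0=0$ and $\E B_u^2=u/2$. The semigroup
\[
S_a^\mu f(y)=\E\Big[f(ye^{B_a})\exp\Big(-\mu\int_0^ay^2e^{2B_u}\d u\Big)\Big]
\]
equals $\mathcal K_\mu^{-1}e^{-ak^2}\mathcal K_\mu$. Its kernel with respect to $\d y'/y'$ is
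\begin{equation}\label{eqHeat}
q_a^\mu(y,y')=\int e^{-ak^2}\psi_k(\sqrt\mu\,y)\psi_k(\sqrt\mu\,y')\d\rho(k)\ge0 .
\end{equation}
Since $\Psi_a(y)=\lim_{y'\to\infty}q^1_a(y,y')/\psi_0(y')$, we have $\Psi_a\ge0$. Also $\mathcal K_1\Psi_a=e^{-ak^2}$.

\item Barnes' two lemmas state that, for a vertical contour separating the increasing from the decreasing sequences of poles,
\begin{align}
\frac1{2\pi i}\int\prod_{i=1}^2\Gamma(a_i+u)\prod_{j=1}^2\Gamma(b_j-u)\d u&=\frac{\prod_{i,j}\Gamma(a_i+b_j)}{\Gamma(a_1+a_2+b_1+b_2)},\label{eqB1}\\
\frac1{2\pi i}\int\frac{\prod_{i=1}^3\Gamma(a_i+u)\prod_{j=1}^2\Gamma(b_j-u)}{\Gamma(s+u)}\d u&=\frac{\prod_{i,j}\Gamma(a_i+b_j)}{\prod_i\Gamma(s-a_i)},\label{eqB2}
\end{align}
where $s=a_1+a_2+a_3+b_1+b_2$. The de Branges--Wilson integral is
\begin{equation}\label{eqDW}
\frac1{2\pi^2}\int\prod_{i=1}^4\Gamma(a_i\pm ik)\d\rho(k)=\frac{\prod_{i<j}\Gamma(a_i+a_j)}{\Gamma(a_1+a_2+a_3+a_4)},\qquad\Re a_i>0.
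\end{equation}
\end{enumerate}

\section{The measure and its observables}\label{secMarkov}

We use only one result about $\M$, namely \cite[Theorem 1]{L1}:
\begin{quote}
Formula \eqref{eqMain} holds if no two lines are interlaced and all $l_j$ are positive integers. Common endpoints are allowed.
\end{quote}
This formula involves only lengths of arcs. Everything below is therefore valid for any choice of the origin $0\in\T$.

\subsection{Markov description}

Define the positive continuous process $Y_u=\beta^{-1}\Ob(0,u/\beta)$ for $0<u<\beta$. It determines all other observables. Indeed, let $f=-\pi\phi'(0)\cot(\pi[\phi-\phi(0)])$. Then $f'(t)=\Ob(0,t)^2$, and $\Ob(s,t)=\sqrt{f'(s)f'(t)}/(f(t)-f(s))$ for $0<s<t<1$. Hence, for $l>0$,
\begin{equation}\label{eqQuench}
\Big(\frac{\Ob(s,t)}\beta\Big)^l=\Bigg(\frac{Y_{\beta s}Y_{\beta t}}{\int_{\beta s}^{\beta t}Y_u^2\d u}\Bigg)^l
=Y_{\beta s}^lY_{\beta t}^l\int\exp\Big(-p\int_{\beta s}^{\beta t}Y_u^2\d u\Big)\nu_l(\d p).
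\end{equation}

For real $k,w$ and $p\ge0$ put
\[
\Omega_l(k,w;p)=\int_0^\infty y^l\,\psi_k(y)\,\psi_w\big(\sqrt{1+p}\,y\big)\frac{\d y}y .
\]

\begin{lmm}\label{lmOmega}
Let $l>0$ and $0<\eta<\Delta$. Then
\begin{equation}\label{eqOmega}
\Omega_l(k,w;p)=\frac1{2\pi^2}\cdot\frac1{2\pi i}\int_{\Re u=\eta}\Gamma(u\pm iw)\Gamma(\Delta-u\pm ik)(1+p)^{-u}\d u .
\end{equation}
Moreover, $\Omega_l(k,w;0)=G_l(k,w)$, and $|\Omega_l(k,w;p)|\le C_{l,\eta}(1+p)^{-\eta}$ uniformly in $k,w$. For $\Re x>\Delta$,
\begin{equation}\label{eqBasic}
\int(1+p)^{-x}\,\Omega_l(k,w;p)\,\nu_l(\d p)=G_l(k,w)\frac{\Gamma(x-\Delta\pm ik)}{\Gamma(x\pm iw)} .
\end{equation}
\end{lmm}

\begin{proof}
Write $\psi_w$ as the inverse Mellin transform of \eqref{eqMellin} and integrate in $y$ using \eqref{eqMellin} again. This gives \eqref{eqOmega}. The value at $p=0$ is \eqref{eqB1}. The bound follows from $|\Omega_l(k,w;p)|\le\Omega_l(0,0;p)$ and \eqref{eqOmega}.

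For \eqref{eqBasic}, choose $\eta$ with $\Re x+\eta>l$ and use
\[
\int(1+p)^{-x-u}\nu_l(\d p)=\frac{\Gamma(x+u-l)}{\Gamma(x+u)}.
\]
The remaining integral in $u$ is \eqref{eqB2} with $(a_i)=(iw,-iw,x-l)$, $(b_j)=(\Delta+ik,\Delta-ik)$ and $s=x$.
\end{proof}

\begin{prp}\label{prpMarkov}
Let $0<a<b<\beta$ and $Z_u=ye^{B_{u-a}}$. For every measurable $\Phi\ge0$ on $C[a,b]$,
\[
\int\Phi(Y)\d\M=\int_0^\infty\E\Big[\Psi_a(Z_a)\,\Phi(Z)\,e^{-\int_a^bZ_u^2\d u}\,\Psi_{\beta-b}(Z_b)\Big]\frac{\d y}y .
\]
\end{prp}

\begin{proof}
It suffices to compare marginals at times $a=u_1<\dots<u_n=b$. On the right-hand side the marginal has density
\[
\Psi_{u_1}(y_1)\,q^1_{u_2-u_1}(y_1,y_2)\cdots q^1_{u_n-u_{n-1}}(y_{n-1},y_n)\,\Psi_{\beta-u_n}(y_n)\le C\prod_i\psi_0(y_i)^2
\]
with respect to $\prod_i\d y_i/y_i$. By \eqref{eqHeat} and Lemma \ref{lmOmega}, its moment with positive integer exponents $l_1,\dots,l_n$ is
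\[
\int\prod_{i=1}^nG_{l_i}(k_{i-1},k_i)\prod_{i=0}^ne^{-(u_{i+1}-u_i)k_i^2}\d\rho(k_i),\qquad u_0=0,\ u_{n+1}=\beta .
\]
The lines from $0$ to the points $u_i/\beta$ are not interlaced. By Losev's theorem, the expression above is $\int\prod_iY_{u_i}^{l_i}\d\M$. Thus the two marginals, multiplied by $y_1\cdots y_n$, have the same moments. One of them has an exponential moment, so they coincide.
\end{proof}

\subsection{Operator formula}

Let all weights be positive. For a set $A$ of lines put
\[
\Hs_A=L^2\Big(\prod_{j\in A}\nu_{l_j}(\d p_j)\,\frac{\d y}y\Big),\qquad\mu_A=1+\sum_{j\in A}p_j .
\]
Let $S_a$ act on $\Hs_A$ as $S_a^{\mu_A}$ in the variable $y$. For $j\notin A$ and $\eps>0$ define
\[
C_j=S_\eps^{\mu_A+p_j}\,y^{l_j}\,S_\eps^{\mu_A}:\ \Hs_A\to\Hs_{A\cup\{j\}} .
\]
This operator has a non-negative kernel, and Lemma \ref{lmEnd} below shows that it is bounded. Its adjoint is $C_j^*=\int\nu_{l_j}(\d p_j)\,S_\eps^{\mu_A}y^{l_j}S_\eps^{\mu_A+p_j}$.

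Suppose that the $2N$ endpoints are distinct and differ from $0$. Choose $\eps$ so small that the $\eps$-neighbourhoods of $0$, $\beta$ and all $\beta s_j,\beta t_j$ are disjoint. Traverse $[\eps,\beta-\eps]$ from left to right. Apply $C_j$ for the neighbourhood of $\beta s_j$, apply $C_j^*$ for that of $\beta t_j$, and apply $S_a$ for each remaining interval of length $a$. Call the resulting product $\Pi$. By \eqref{eqQuench}, Proposition \ref{prpMarkov}, the Markov property of $B$ and Tonelli's theorem,
\begin{equation}\label{eqOp}
\int\prod_j\Big(\frac{\Ob(s_j,t_j)}\beta\Big)^{l_j}\d\M=\langle\Pi\Psi_\eps,\Psi_\eps\rangle_{\Hs_\emptyset}.
\end{equation}

\section{Spectral representation}\label{secSpec}

\subsection{The Jacobi transform}

\begin{lmm}\label{lmJacobi}
For $l>0$ and $w\ge0$ there is a unique unitary map $J_{l,w}:L^2(\nu_l)\to L^2(\rho)$ such that
\[
J_{l,w}\big[(1+p)^{-x}\big](k)=\gamma_l(k,w)\frac{\Gamma(x-\Delta\pm ik)}{\Gamma(x\pm iw)}\qquad\text{for all }x>\Delta .
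\]
For $g\in L^1(\rho)\cap L^2(\rho)$,
\begin{equation}\label{eqInv}
J_{l,w}^{-1}\big[\gamma_l(\cdot,w)g\big](p)=\int\Omega_l(k,w;p)g(k)\d\rho(k).
\end{equation}
\end{lmm}

\begin{proof}
The inner product of $(1+p)^{-x}$ and $(1+p)^{-x'}$ in $L^2(\nu_l)$ is $\Gamma(x+x'-l)/\Gamma(x+x')$. Their proposed images have the same inner product, by \eqref{eqDW} with parameters $\Delta+iw$, $\Delta-iw$, $x-\Delta$, $x'-\Delta$.

Fix $x_0>\Delta$ and let $x$ run through $x_0,x_0+1,\dots$. The first family spans $(1+p)^{-x_0}$ times the polynomials in $1/(1+p)$, which is a dense subspace. The images span $\gamma_l(k,w)\Gamma(x_0-\Delta\pm ik)$ times the polynomials in $k^2$. This subspace is dense as well, because by Stirling's formula the measure $G_l(k,w)\Gamma(x_0-\Delta\pm ik)^2\d\rho(k)$ has an exponential moment. Hence $J_{l,w}$ exists and is unitary.

By \eqref{eqBasic}, the two sides of \eqref{eqInv} have the same integrals against $(1+p)^{-x}\nu_l(\d p)$ for all $x>\Delta$. Their difference, multiplied by $(1+p)^{-x_0}\nu_l(\d p)$, is then a finite measure whose moments in the bounded variable $1/(1+p)$ all vanish. So the difference is zero.
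\end{proof}

\subsection{Endpoints}

Let $\bj=(j_1,\dots,j_n)$ be an ordering of $A$. We define a unitary map
\[
U_{\bj}=T_1T_2\cdots T_n\mathcal K:\ \Hs_A\to L^2(\rho^{\otimes(n+1)})
\]
to functions of $k_0,\dots,k_n$. First $\mathcal K=\mathcal K_{\mu_A}$ replaces $y$ by $k_n$. Then, for $m=n,\dots,1$, the map $T_m$ replaces $p_{j_m}$ by $k_{m-1}$. With all other variables frozen, it is given by
\[
T_mf=J_{l,k_m}\big[\mu^{l/2}f(\mu\,\cdot)\big],\qquad l=l_{j_m},\quad\mu=1+p_{j_1}+\dots+p_{j_{m-1}} .
\]
By construction, $U_\bj S_aU_\bj^{-1}$ is multiplication by $e^{-ak_n^2}$.

\begin{lmm}\label{lmEnd}
The operator $C_j$ is bounded, and
\[
\big(U_{(\bj,j)}C_jU_\bj^{-1}g\big)(k_0,\dots,k_{n+1})=e^{-\eps(k_n^2+k_{n+1}^2)}\gamma_{l_j}(k_n,k_{n+1})\,g(k_0,\dots,k_n).
\]
\end{lmm}

\begin{proof}
Freeze $p_i$ for $i\in A$, and write $\mu=\mu_A$, $l=l_j$, $p=p_j$. For $f\in L^2(\d y/y)$, the function $h=e^{-\eps k^2}\mathcal K_\mu f$ belongs to $L^1(\rho)\cap L^2(\rho)$. Therefore $S^\mu_\eps f=\int h(k)\psi_k(\sqrt\mu\,y)\d\rho(k)$, which is bounded by a multiple of $\psi_0(\sqrt\mu\,y)$. By Fubini's theorem,
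\[
\mathcal K_{\mu+p}\big[y^lS_\eps^\mu f\big](w)=\mu^{-l/2}\int\Omega_l(k,w;p/\mu)h(k)\d\rho(k).
\]
By \eqref{eqInv}, the right-hand side is $T_{n+1}^{-1}[\gamma_l(\cdot,w)h]$. Hence
\[
T_{n+1}\mathcal KC_jf=e^{-\eps(k_n^2+k_{n+1}^2)}\gamma_l(k_n,k_{n+1})\,\mathcal K_\mu f(k_n).
\]
Since $\gamma_l$ is bounded, the norm of this function is at most $C\|f\|$, with $C$ independent of $\mu$. Finally, $T_1,\dots,T_n$ are common to $U_\bj$ and $U_{(\bj,j)}$, and they commute with multiplication by functions of $k_n,k_{n+1}$.
\end{proof}

\section{Main calculations}\label{secMain}

\subsection{Key Lemma}

The space $\Hs_A$ does not depend on the order of the lines, but $U_\bj$ does. The change of order is given by the $6j$-symbol \eqref{eq6j}.

\begin{lmm}\label{lmKey}
Let lines $1,2$ have weights $l,l'>0$, and let $R=U_{(2,1)}U_{(1,2)}^{-1}$. For bounded, compactly supported $g,g'$,
\begin{equation}\label{eqKey}
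\langle Rg,g'\rangle=\int\mathsf R_{l,l'}(k_0,k_1,k_2,k_3)\,g(k_0,k_1,k_2)\,\overline{g'(k_0,k_3,k_2)}\prod_{i=0}^3\d\rho(k_i).
\end{equation}
\end{lmm}

\begin{proof}
Take any $a_0,\dots,a_3>0$ and choose $\sigma$ so that $\beta=\sum_ia_i$. Place points $s,s',t,t'$ in this cyclic order, so that the arcs $ss'$, $s't$, $tt'$, $t's$ have lengths $a_1/\beta$, $a_2/\beta$, $a_3/\beta$, $a_0/\beta$. We compute
\[
I=\beta^{-l-l'}\int\Ob(s,t)^l\,\Ob(s',t')^{l'}\d\M
\]
in two ways.

\medskip
\emph{Origin at $s$.} Then $\Ob(s,t)/\beta=Y_{a_1+a_2}$. We apply \eqref{eqQuench} to the other observable and use Proposition \ref{prpMarkov}:
\[
I=\iint\Psi_{a_1}(y_1)\,y_1^{l'}\,q^{1+p}_{a_2}(y_1,y_2)\,y_2^l\,q^{1+p}_{a_3}(y_2,y_3)\,y_3^{l'}\,\Psi_{a_0}(y_3)\prod_{i=1}^3\frac{\d y_i}{y_i}\,\nu_{l'}(\d p).
\]
Inserting \eqref{eqHeat} and the definition of $\Psi$ gives
\begin{gather}
I=\int V(k)\prod_{i=0}^3e^{-a_ik_i^2}\d\rho(k_i),\label{eqI}\\
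V(k)=G_l(k_2,k_3)\int(1+p)^{-\Delta}\,\Omega_{l'}(k_1,k_2;p)\,\Omega_{l'}(k_0,k_3;p)\,\nu_{l'}(\d p).\notag
\end{gather}
The bound in Lemma \ref{lmOmega}, with $\eta$ close to $\Delta'$, justifies Fubini's theorem and shows that $V$ is bounded and continuous.

Now insert \eqref{eqOmega} for $\Omega_{l'}(k_1,k_2;p)$, on a line with $\max(0,\Delta'-\Delta)<\Re u<\Delta'$. The integral in $p$ is \eqref{eqBasic} with $x=\Delta+u$. After the substitution $z=u+\Delta-\Delta'$ we obtain
\[
V=\frac{G_l(k_2,k_3)G_{l'}(k_0,k_3)}{2\pi^2}\cdot\frac1{2\pi i}\int\frac{\Gamma(\Delta-z\pm ik_1)\Gamma(z\pm ik_0)\Gamma(z+\Delta'-\Delta\pm ik_2)}{\Gamma(\Delta'+z\pm ik_3)}\d z .
\]
By \eqref{eqW}, the last factor equals $\W_{l,l'}(k_0,k_1,k_2,k_3)\Gamma_l(k_0,k_1)\Gamma_{l'}(k_1,k_2)$. Hence
\begin{equation}\label{eqV}
V=\mathsf R_{l,l'}\cdot\gamma_l(k_0,k_1)\gamma_{l'}(k_1,k_2)\gamma_l(k_2,k_3)\gamma_{l'}(k_3,k_0).
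\end{equation}

\medskip
\emph{Origin inside the arc $t's$.} Split $a_0=b_0+b_0'$ at the origin, and split $a_2=b_2+b_2'$, with all four parts positive. Cut the product \eqref{eqOp} at the splitting point of the arc $s't$, and move the later operators to the other side of the inner product. This gives $I=\langle f,f'\rangle_{\Hs_{\{1,2\}}}$. In $f$, the operator $C_1$ acts before $C_2$, while in $f'$ the order is reversed. By Lemma \ref{lmEnd},
\begin{align*}
g:=U_{(1,2)}f&=e^{-b_0k_0^2-a_1k_1^2-b_2k_2^2}\,\gamma_l(k_0,k_1)\gamma_{l'}(k_1,k_2),\\
g':=U_{(2,1)}f'&=e^{-b_0'k_0^2-a_3k_3^2-b_2'k_2^2}\,\gamma_{l'}(k_0,k_3)\gamma_l(k_3,k_2).
\end{align*}
Thus $I=\langle Rg,g'\rangle$. Comparison with \eqref{eqI} and \eqref{eqV} proves \eqref{eqKey} for these $g,g'$, for all positive values of the six parameters.

\medskip
Let $g_*,g_*'$ be the two functions with all parameters equal to $1$. By linearity, \eqref{eqKey} holds for $mg_*$ and $m'g_*'$ whenever $m,m'$ are polynomials in the $e^{-k_i^2}$ of their respective variables. Both sides are continuous under bounded pointwise convergence of $m$ and $m'$, since $R$ is unitary and $V$ is bounded. By the monotone class theorem, \eqref{eqKey} holds for all bounded measurable $m,m'$. As $g_*,g_*'$ are positive and continuous, the lemma follows.
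\end{proof}

\begin{rmrk}\label{rmSym}
The integral $I$ is unchanged if we relabel the four points cyclically and exchange $l,l'$. By \eqref{eqI}, \eqref{eqV} and uniqueness of Laplace transforms,
\[
\W_{l,l'}(k_0,k_1,k_2,k_3)=\W_{l',l}(k_1,k_2,k_3,k_0).
\]
This extends to complex weights by analyticity. Reversing the orientation around the crossing only permutes $a,b,c,d$ in \eqref{eqW}.
\end{rmrk}

\begin{crl}\label{crlSwap}
Let $\bj'$ be obtained from $\bj$ by exchanging $j_m$ and $j_{m+1}$. Then $U_{\bj'}U_\bj^{-1}$ acts as $R$, with $l=l_{j_m}$ and $l'=l_{j_{m+1}}$, on the variables $(k_{m-1},k_m,k_{m+1})$, and as the identity on the others.
\end{crl}

\begin{proof}
The maps $\mathcal K$ and $T_i$ with $i\ne m,m+1$ are the same for both orders. Hence
\[
U_{\bj'}U_\bj^{-1}=T_1\cdots T_{m-1}\,\big[T_m'T_{m+1}'T_{m+1}^{-1}T_m^{-1}\big]\,T_{m-1}^{-1}\cdots T_1^{-1},
\]
where primes refer to $\bj'$. Freeze $\mu=1+p_{j_1}+\dots+p_{j_{m-1}}$. Both $T_mT_{m+1}$ and $T_m'T_{m+1}'$ are obtained from their versions with $\mu=1$ by first applying the dilation $f\mapsto\mu^{(l+l')/2}f(\mu\,\cdot,\mu\,\cdot)$. The dilation cancels, so the bracket equals $R$ for every $\mu$.

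By \eqref{eqKey}, $R$ commutes with multiplication by bounded functions of $k_{m-1}$, that is, it acts fibrewise over $k_{m-1}$. So does $T_1\cdots T_{m-1}$, and in each fibre the two operators act on different variables. They therefore commute.
\end{proof}

\subsection{Sweeping a diagram}\label{secSweep}

Move a vertical line across a diagram from left to right. In a generic position it meets, from top to bottom, a list $\bj=(j_1,\dots,j_n)$ of Wilson lines and $n+1$ faces, the first of which is $F_0$. These data change through three kinds of \emph{events}.
\begin{itemize}
\item At a start $s_j$, line $j$ is added at the bottom, and a new face appears under it.
\item At an end $t_j$, line $j$ is at the bottom, and it is removed with the face under it.
\item At a crossing, two adjacent lines are exchanged, and the face between them is replaced by a new one.
\end{itemize}
Simultaneous events are listed one at a time. At a common endpoint we list first the ends, from the lowest line up, and then the starts, from the highest line down. Every face except $F_0$ is created by exactly one event and removed by exactly one event.

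Let $k_v^\uparrow,k_v^\downarrow,k_v^\leftarrow,k_v^\rightarrow$ be the variables above, below, left and right of a crossing $v$. If $v$ is the crossing of lines $i,j$ with $s_i<s_j<t_i<t_j$, put
\[
\delta_v=k_v^\uparrow+k_v^\downarrow-k_v^\leftarrow-k_v^\rightarrow,\qquad\vartheta_v=(s_j-s_i)+(t_j-t_i)\in(0,1).
\]
The number $\pi\vartheta_v$ is the angle between the corresponding straight chords. For an edge $e$, let $d(e)$ be the variable above $e$ minus the variable below it. Let $e_j^-$ and $e_j^+$ be the first and last edges of line $j$, which may coincide, and put $d_j^\pm=d(e_j^\pm)$. The decay of the integrand in \eqref{eqMain} is governed by
\[
E(k)=\sum_v\max\big(k_v^\uparrow+k_v^\downarrow,\,k_v^\leftarrow+k_v^\rightarrow\big)+\sum_{j,\pm}\max\big(w_1(e_j^\pm),w_2(e_j^\pm)\big)-2\sum_Fk_F .
\]

\begin{lmm}\label{lmGB}
With $x_+=\max(x,0)$, we have
\[
E(k)+2\sum_F\tau_Fk_F=\sum_v\big[(\delta_v)_+-\vartheta_v\delta_v\big]+\sum_{j,\pm}\big[(d_j^\pm)_+-(t_j-s_j)d_j^\pm\big].
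\]
\end{lmm}

\begin{proof}
Count each face when it is created and when it is removed. This shows that $2\sum_{F\ne F_0}k_F$ equals $\sum_v(k_v^\leftarrow+k_v^\rightarrow)$ plus the sum over $j,\pm$ of the variables below $e_j^\pm$. Therefore
\begin{equation}\label{eqE1}
E=\sum_v(\delta_v)_++\sum_{j,\pm}(d_j^\pm)_+-2k_{F_0}.
\end{equation}

At the crossing of $i,j$ with $s_i<s_j$, line $j$ passes from below to above line $i$. The quantity $d$ increases there by $\delta_v$ along $j$ and decreases by $\delta_v$ along $i$. Hence
\begin{equation}\label{eqE2}
\sum_v\vartheta_v\delta_v=\sum_j(s_j+t_j)(d_j^+-d_j^-).
\end{equation}

The variable of the bottom face is a step function on $(0,1)$. It equals $k_{F_0}$ near both ends, and it jumps by $-d_j^-$ at $s_j$ and by $d_j^+$ at $t_j$. Integration by parts gives
\begin{equation}\label{eqE3}
\sum_F\tau_Fk_F=k_{F_0}-\sum_j(t_jd_j^+-s_jd_j^-).
\end{equation}
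From \eqref{eqE2} and \eqref{eqE3},
\[
\sum_v\vartheta_v\delta_v+\sum_{j,\pm}(t_j-s_j)d_j^\pm=2k_{F_0}-2\sum_F\tau_Fk_F.
\]
Substituting this into \eqref{eqE1} completes the proof.
\end{proof}

\begin{prp}\label{prpConv}
For each diagram there is $c>0$ such that
\[
|\A(k)|\prod_Fe^{2\pi k_F}\le C\exp\Big(-c\sum_Fk_F+C\sum_{F:\,\tau_F>0}k_F\Big).
\]
The constant $C$ is locally uniform in the weights, for $\Re l_j>0$.
\end{prp}

\begin{proof}
Let $P$ denote a polynomial in the face variables. Stirling's formula gives $|\Gamma_l(k,w)|\le Pe^{-2\pi\max(k,w)}$. We assign half of this exponent to each end of the edge, and bound $\W_v$ by Lemma \ref{lmW}. The halves at a crossing cancel the positive terms in that lemma. What remains is
\[
|\A(k)|\prod_Fe^{2\pi k_F}\le P\,e^{-\pi E(k)}.
\]
For $0<\vartheta<1$ we have $x_+-\vartheta x\ge\min(\vartheta,1-\vartheta)|x|$. By Lemma \ref{lmGB}, for some $c_1>0$,
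\[
E+2\sum_F\tau_Fk_F\ge c_1D,\qquad D=\sum_v|\delta_v|+\sum_j|d_j^-| .
\]
Along a line, $d$ changes only by the amounts $\pm\delta_v$, so $|d(e)|\le D$ for every edge. Every face is joined to $F_0$ by a vertical path that crosses at most $N$ edges. Hence $k_F\le k_{F_0}+ND$ for all $F$. Since $\tau_{F_0}>0$, this gives the required bound, with $P$ absorbed by decreasing $c$.
\end{proof}

\section{Proofs of the main results}\label{secProofs}

\subsection{Proof of Theorem \ref{thrMain}}

The right-hand side of \eqref{eqMain} converges absolutely by Proposition \ref{prpConv}, since every face with $\tau_F>0$ carries a Gaussian factor. By Losev's formula for $N=1$, each positive integer moment of $\Ob(s,t)$ is finite, and is locally bounded in $t-s\in(0,1)$. By H\"older's inequality, the left-hand side converges absolutely too.

\medskip
\emph{Step 1: positive weights and distinct endpoints.} In \eqref{eqOp}, conjugate every factor by the maps $U_\bj$, where $\bj$ is the current list in the sweep. At each crossing insert $U_{\bj'}U_\bj^{-1}$, which changes the list and leaves the bottom face unchanged. The variables $k_0,\dots,k_n$ are now those of the faces met by the sweeping line, and $\Psi_\eps$ becomes $e^{-\eps k_{F_0}^2}$. By Lemma \ref{lmEnd} and Corollary \ref{crlSwap}, the factors act as follows.
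\begin{itemize}
\item An interval of length $a$, including either half of the neighbourhood of an endpoint, multiplies by $e^{-ak_F^2}$, where $F$ is the bottom face.
\item A start of line $j$ introduces the variable of the new face and multiplies by $\gamma_{l_j}(w_1(e_j^-),w_2(e_j^-))$.
\item An end of line $j$ multiplies by $\gamma_{l_j}(w_1(e_j^+),w_2(e_j^+))$ and integrates out the variable of the removed face against $\rho$.
\item A crossing acts by the kernel \eqref{eq6j}. It integrates out $k_v^\leftarrow$ and introduces $k_v^\rightarrow$.
\end{itemize}
The final inner product integrates out $k_{F_0}$.

To justify composing these kernels, insert before and after every factor the indicator that all current variables are at most $M$. All functions are then bounded and compactly supported, so \eqref{eqKey} and Fubini's theorem apply. Each edge receives $\Gamma_{l(e)}^{1/2}$ from each of its ends. Each line receives $(2\pi^2\Gamma(l_j))^{-1/2}$ from each of its endpoints. The truncated product is therefore
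\[
\prod_j\frac1{2\pi^2\Gamma(l_j)}\int_{\{k_F\le M\text{ for all }F\}}\A(k)\prod_Fe^{-\beta\tau_Fk_F^2}\d\rho(k_F).
\]
As $M\to\infty$, the indicators converge strongly to the identity. There are finitely many factors and all are bounded, so the truncated product converges to \eqref{eqOp}. The integral converges by dominated convergence. This proves \eqref{eqMain}.

\medskip
\emph{Step 2: positive weights and common endpoints.} Separate the coinciding endpoints slightly, in the order fixed in Section \ref{secSweep}. We obtain a diagram with distinct endpoints and the same sequence of events, hence with the same $\A$. Apply Step 1 and let the separation tend to zero.

On the right, the new lengths converge to $\tau_F$ and are eventually at least $\tau_F/2$. Proposition \ref{prpConv} for the original diagram then provides a dominating function. On the left, the integrands converge pointwise and are bounded in $L^2$ of the finite measure $\M$. So both sides converge.

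\medskip
\emph{Step 3: complex weights.} Both sides of \eqref{eqMain} are holomorphic in the region $\Re l_1,\dots,\Re l_N>0$. For the left side this follows from the moment bounds, and for the right side from the local uniformity in Proposition \ref{prpConv}. They agree for positive weights, and hence on the whole region. \qed

\subsection{Proof of Corollary \ref{crlTime}}

Each $\beta\tau_F$ is the sum of those $a_i$ whose arcs border $F$. If all $\Re a_i>0$, every face with $\tau_F>0$ keeps its Gaussian decay. By Proposition \ref{prpConv}, the integral converges locally uniformly in $(a_i)$, and so it is holomorphic. \qed

\subsection{Proof of Corollary \ref{crlLine}}

By translation invariance we may assume that all endpoints are positive. Let $\sigma^2=\varkappa^2L$, and let $\mathcal Z=(\pi/\beta)^{3/2}e^{\pi^2/\beta}=\int e^{-\beta k^2}\d\rho(k)$ be the total mass of $\M$. By \cite[Theorem 1]{L2}, for a suitable choice of representatives $\phi$, the law of $t\mapsto L\phi(t/L)$ under $\M/\mathcal Z$ converges weakly in $C^1_{\mathrm{loc}}(\R)$ to that of $f$ as $L\to\infty$. Hence the variables $L^{-1}\Ob(s_j/L,t_j/L)$ converge jointly in law to $\Ob_0(s_j,t_j)$.

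By Theorem \ref{thrMain}, their mixed moment equals $\int g\d m_L$. Here $g$ is the right-hand side of the corollary, with $k_{F_0}=k$ in place of $k_{F_0}=0$, and
\[
m_L(\d k)=\mathcal Z^{-1}e^{-\varkappa^2(L-T)k^2/2}\d\rho(k),\qquad T=\sum_{F\ne F_0}\tau_F .
\]
Proposition \ref{prpConv} shows that $g$ is continuous and grows at most exponentially. The mass of $m_L$ tends to $1$, and $\int_\delta^\infty e^{Ck}\d m_L\to0$ for all $\delta,C>0$. So the moment tends to $g(0)$. The case $N=1$ shows that all positive moments stay bounded. This gives uniform integrability, and the corollary follows. \qed

\subsection{Proof of Proposition \ref{prpAll}}

Macdonald's formula for a product of Bessel functions \cite{Yak} reads
\[
\psi_k(\sqrt\mu\,y)\psi_k(\sqrt\mu\,y')=\frac1\pi\int_0^\infty\exp\Big(-\frac{\mu yy'}x-\frac{xy}{y'}-\frac{xy'}y\Big)\psi_k(x)\frac{\d x}x .
\]
Substitute it into \eqref{eqHeat} and use uniqueness of Laplace transforms in $\mu$. We recover Yor's formula: for $Z_u=ye^{B_u}$, the variables $y'=Z_a$ and $x=yZ_a/\int_0^aZ_u^2\d u$ have joint law
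\[
\frac1\pi\exp\Big(-\frac{xy}{y'}-\frac{xy'}y\Big)\Psi_a(x)\frac{\d x}x\frac{\d y'}{y'} .
\]
By Proposition \ref{prpMarkov}, the measure on the right-hand side of the statement is therefore the joint law of $y_m=\Ob(0,r_m)/\beta$ and $x_m=\Ob(r_m,r_{m+1})/\beta$. By \eqref{eqQuench}, $\Ob(r_i,r_j)/\beta=X_{ij}$.

It remains to check that $\Ob(s,t)$ has all negative moments. Absolute convergence and holomorphy then follow from H\"older's inequality. Place the origin outside $[s,t]$ and apply Proposition \ref{prpMarkov} with $a=\beta s$ and $b=\beta t$. The functional $\Phi=(\int_a^bZ_u^2\d u/(Z_aZ_b))^m$ does not depend on $y$. Dropping the exponential factor and using the Cauchy--Schwarz inequality in $y$, we get, for every $m>0$,
\[
\int\Big(\frac\beta{\Ob(s,t)}\Big)^m\d\M\le\|\Psi_a\|_2\,\|\Psi_{\beta-b}\|_2\;\E\Big(\int_0^{b-a}e^{2B_u-B_{b-a}}\d u\Big)^m<\infty .
\]
This finishes the proof. \qed

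\appendix
\section{The Wilson function}\label{app}

By the reflection formula and Stirling's formula, the integrand in \eqref{eqW} is $O(|z|^{-2})$ on large right half-circles that stay away from its poles. For $a-b\notin\mathbb Z$, summing the residues at $z=a+n$ and $z=b+n$ gives
\begin{multline*}
W=\frac{\Gamma(b-a)}{\Gamma(a+c)\Gamma(a+d)\Gamma(b\pm ix)\Gamma(b+\theta\pm i\lambda)}\\
\times{}_4F_3\Big(\genfrac{}{}{0pt}{}{a+ix,\ a-ix,\ a+\theta+i\lambda,\ a+\theta-i\lambda}{a+c,\ a+d,\ 1+a-b};1\Big)+(a\leftrightarrow b).
\end{multline*}
This is the expansion in \cite[Section 3]{G1} of the function denoted there by $\phi_\lambda(x;a,c,d,1-b)$. By \cite[Remark 4.5(iii)]{G1}, it is symmetric in $a,b,c,d$. The case $a-b\in\mathbb Z$ follows by continuity. The symmetry lets us choose the order of the parameters in \eqref{eqW}, and a suitable order displays the decay that we need.

\begin{lmm}\label{lmW}
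For $k_0,\dots,k_3\ge0$, and locally uniformly in $\Re l,\Re l'>0$,
\[
|\W_{l,l'}(k_0,k_1,k_2,k_3)|\le C\Big(1+\sum_ik_i\Big)^C\exp\Big(\pi\sum_{i=0}^3\max(k_i,k_{i+1})-\pi\max(k_0+k_2,\,k_1+k_3)\Big),
\]
where $k_4=k_0$.
\end{lmm}

\begin{proof}
Write $\Delta=l/2$ and $\Delta'=l'/2$ also for complex weights. Use \eqref{eqW} with $x=k_0$, $\lambda=k_2$ and
\[
a=\Delta+ik_1,\qquad b=\Delta'+ik_3,\qquad c=\Delta-ik_1,\qquad d=\Delta'-ik_3 .
\]
Then $\theta=-i(k_1+k_3)$, and we may take $z=\eta+iv$ with a small fixed $\eta>0$.

For $\zeta$ in a compact subset of the open right half-plane and real $v$, Stirling's formula bounds $|\Gamma(\zeta+iv)|e^{\pi|v|/2}$ and its reciprocal by $C(1+|v|)^C$. In particular, for $k\ge0$, $|\Gamma(\zeta+iv\pm ik)|$ equals $e^{-\pi\max(|v|,k)}$ up to polynomial factors in $|v|$ and $k$. We omit such factors below.

The prefactor in \eqref{eqW} is the reciprocal of
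\[
\Gamma(\Delta+ik_1\pm ik_0)\,\Gamma(\Delta'+ik_3\pm ik_0)\,\Gamma(\Delta-ik_3\pm ik_2)\,\Gamma(\Delta'-ik_1\pm ik_2).
\]
It contributes $\exp(\pi\sum_i\max(k_i,k_{i+1}))$.

In the integrand, the exponential factors cancel in the ratio
\[
\frac{\Gamma(a-z)}{\Gamma(c+z)}=\frac{\Gamma(\Delta-\eta+i(k_1-v))}{\Gamma(\Delta+\eta-i(k_1-v))},
\]
and likewise in $\Gamma(b-z)/\Gamma(d+z)$. The remaining factors contribute
\[
\exp\big(-\pi\max(|v|,k_0)-\pi\max(|v-k_1-k_3|,k_2)\big)\le\exp\big(-\pi\max(|v|,\,k_0+k_2,\,k_1+k_3)\big).
\]
Integrating over $v$ costs one more polynomial factor and proves the lemma.
\end{proof}

\end{document}
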